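\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\newcommand{\pol}{\vartriangleright}
\newcommand{\ipol}{\vartriangleleft}
\DeclareMathOperator{\ho}{Hom}

\title{Extensions of nuclear groups and Pontryagin reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a closed subgroup of a topological Abelian group $G$. Assume that
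$G/H$ is nuclear in the sense of Banaszczyk, as are all precompact groups,
$P$-groups, locally compact groups and nuclear spaces. We show that:
\begin{enumerate}
\item Every equicontinuous set of characters of $H$ extends to an
equicontinuous set of characters of $G$.
\item If $H$ is nuclear, then $G$ is nuclear. Thus nuclearity is a three
space property of Abelian groups.
\item If $H$ and $G/H$ are reflexive, then $G$ is reflexive whenever $H$ is
metrizable or locally compact, and whenever the compact subsets of $G/H$ are
finite.
\end{enumerate}
The proofs rest on a stability theorem for approximate characters and on a
version for groups of the K\=omura--K\=omura theorem: nuclear groups are
exactly the subgroups of products of discrete groups and copies of one
explicit metrizable group.
\end{abstract}

\maketitle

\section{Introduction}
The work of Galindo, Tkachenko, Bruguera and Hern\'andez \cite{GTBH} shows
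that extensions preserve Pontryagin reflexivity among $P$-groups and can
destroy it among precompact groups. We list their results together with the
other facts that are closest to ours. The terminology is explained below.

\begin{theorem}\label{known}
Let $H$ be a closed subgroup of a topological Abelian group $G$.
\begin{enumerate}
\item If $H$ is compact, $G/H$ is reflexive, and the characters of $G$
separate points, then $G$ is reflexive \cite[Theorem~2.6]{BCM}.
\item If $H$ and $G/H$ are reflexive protodiscrete groups whose compact
subsets are finite, for instance reflexive $P$-groups, then $G$ is reflexive
\cite[Corollaries~3.3 and~3.5]{GTBH}.
\item The group $G$ need not be reflexive when $G/H$ is compact and $H$ is
reflexive and precompact \cite[Example~4.3]{GTBH}.
\item The characters of $H$ extend to $G$ if $G/H$ is a product of locally
precompact groups or a sequential direct limit of locally compact groups
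\cite{BCD,BCDT}.
\item All characters of $G$ may vanish on $H$ when $H=\R$ and $G/H=\ell_1$
(Ribe \cite{Ribe}; see also \cite{Cas}).
\end{enumerate}
\end{theorem}

Precompact groups, $P$-groups and locally compact groups all belong to the
class of \emph{nuclear groups}. Banaszczyk \cite{Ban} introduced this class
as a common setting for the duality theories of locally compact groups and of
nuclear spaces, and proved that it is closed under subgroups, quotients and
products. Our main result, Theorem~\ref{three}, is that it is also closed
under extensions. For locally convex spaces this is classical \cite{RD}. For
groups there is the additional difficulty, illustrated by (5), that the
extension is not known in advance to have enough characters.

We overcome it in Theorem~\ref{lift}: if $G/H$ is nuclear, then equicontinuous
sets of characters of $H$ extend equicontinuously to $G$. Banaszczyk's
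extension theorem \cite[\S 8]{Ban} reaches this conclusion when the whole
group $G$ is nuclear. We assume nothing about $G$ or $H$. In particular,
every extension of a nuclear group by the circle splits.

These results lead to a general theorem on the reflexivity of extensions,
Theorem~\ref{refl}. When the quotient is nuclear, it allows us to replace the
compact subgroup in (1) by any reflexive \v Cech-complete group and to drop
the hypothesis on characters. It removes from (2) every assumption on $H$
except reflexivity. It also shows that an example as in (3) can occur only if
some compact subset of $G/H$ fails to lift to $G$.

Two tools are needed. In Section~\ref{Sec:str} we prove an analogue of the
theorem of T.~and Y.~K\=omura \cite{KK} that every nuclear space embeds in a
power of the space of rapidly decreasing sequences. For earlier
representation theorems for nuclear groups, see \cite{Aub,Ban,Gal}. In
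Section~\ref{Sec:stab} we prove that an almost additive map from a
neighborhood of zero of a nuclear group to the circle is close to a
homomorphism on a smaller neighborhood. The connection between such maps and
extensions comes from the theory of twisted sums, and was developed for
groups in \cite{Cab,BCD}.

\subsection{Notation and terminology}
Groups are Abelian, topological groups are Hausdorff, and
\emph{neighborhood} means neighborhood of zero. We put $\N=\{1,2,\dots\}$.
For a subset $S$ of a group, $nS$ denotes the sum $S+\dots+S$ of $n$ copies
of $S$. If $H$ is a closed subgroup of $G$, we call $G$ an \emph{extension}
of $G/H$ by $H$. A group is \emph{protodiscrete} if its open subgroups form a
base at zero, and a \emph{$P$-group} if its $G_\delta$-sets are open. All
$P$-groups are protodiscrete.

We write $\T=\R/\Z$ additively. For $t\in\T$, $|t|$ is the least absolute
value of a representative of $t$, and $\T_+=\{t:|t|\le 1/4\}$. Note that
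\begin{equation}\label{mult}
t,2t,\dots,nt\in\T_+\quad\Longrightarrow\quad |t|\le 1/(4n).
\end{equation}
For a map $\omega$ with values in $\T$ we put
$|\omega|_V=\sup_{x\in V}|\omega(x)|$. Homomorphisms are not assumed to be
continuous. Since $\T$ is divisible, a homomorphism into $\T$ extends from
any subgroup to the whole group. A \emph{character} is a continuous
homomorphism into $\T$.

The characters of $G$, with the compact-open topology, form the group
$G^\wedge$. The group $G$ is \emph{reflexive} if the evaluation map
$\alpha_G\colon G\to G^{\wedge\wedge}$ is a topological isomorphism. For
$U\subset G$ and $E\subset G^\wedge$ we put
\[
U^\pol=\{\chi\in G^\wedge:\chi(U)\subset\T_+\},\qquad
E^\ipol=\{x\in G:\chi(x)\in\T_+\text{ for all }\chi\in E\},
\]
and $U^\perp$ is the group of characters that vanish on $U$. The set $U$ is
\emph{quasi-convex} if $U=(U^\pol)^\ipol$, and $G$ is \emph{locally
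quasi-convex} if it has a base of quasi-convex neighborhoods. The following
facts can be found in \cite{Aub,Ban}.
\begin{itemize}
\item[(F1)] A set of homomorphisms $G\to\T$ is equicontinuous if and only if
all its members map one neighborhood $U$ into $\T_+$. For each neighborhood
$U$, the set $U^\pol$ is compact in $G^\wedge$.
\item[(F2)] The map $\alpha_G$ is continuous if and only if all compact
subsets of $G^\wedge$ are equicontinuous.
\item[(F3)] Reflexive groups are locally quasi-convex. If $G$ is locally
quasi-convex, then $\alpha_G$ is injective and open onto its image.
\end{itemize}

For symmetric convex subsets $X,Y$ of a real vector space, $d_k(X,Y)$ is the
infimum of the numbers $c>0$ such that $X\subset c\cdot Y+L$ for some
subspace $L$ of dimension less than $k$. A group $G$ is \emph{nuclear}
\cite[(7.1)]{Ban} if the following holds for every neighborhood $U$, every
$c>0$ and every $m\in\N$. There are a vector space $E$, symmetric convex sets
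$X,Y\subset E$ with $d_k(X,Y)\le ck^{-m}$ for all $k$, a subgroup $K$ of $E$
and a homomorphism $\varphi\colon K\to G$ such that $\varphi(K\cap X)$ is a
neighborhood and $\varphi(K\cap Y)\subset U$. We need three facts about these
groups.
\begin{itemize}
\item[(F4)] In the definition, $X$ and $Y$ can be taken to be the unit balls
of two pre-Hilbert seminorms on $E$ \cite[(2.14)]{Ban}.
\item[(F5)] Locally compact groups are nuclear. Subgroups, Hausdorff
quotients and products of nuclear groups are nuclear \cite[\S 7]{Ban}. Hence
precompact groups and protodiscrete groups are nuclear.
\item[(F6)] Nuclear groups are locally quasi-convex \cite[(8.5)]{Ban}.
\end{itemize}

Finally, we use the Hahn--Banach theorem in this form: if $\Gamma$ is a
subgroup of a normed space and $\lambda\colon\Gamma\to\R$ is a homomorphism
with $|\lambda(x)|\le c\|x\|$, then $\lambda$ extends to a linear functional
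of norm at most $c$. To see this, extend $\lambda$ first to the rational span
of $\Gamma$ and then to the closure of that span.

\section{On the structure of nuclear groups}\label{Sec:str}
We begin by replacing the convex sets in the definition of nuclearity with
boxes.

\begin{definition}
A \emph{coordinate group} is an abstract group $K$ together with a sequence
of homomorphisms $f_k\colon K\to\R$, $k\in\N$. We write
$f(x)=(f_k(x))_{k\in\N}$ and $\|x\|=\sup_k|f_k(x)|\in[0,\infty]$, and put
\begin{gather*}
A=\{x\in K:|f_k(x)|\le 1/k\text{ for all }k\},\qquad
B=\{x\in K:\|x\|\le 10\},\\
A_m=\{x\in K:|f_k(x)|\le (k+1)^{-m}\text{ for all }k\}\qquad(m\in\N).
\end{gather*}
Thus $A_m\subset A\subset B$. Let $U$ be a neighborhood in a group $G$. A
\emph{chart of order $m$ for $U$} is a coordinate group $K$ with a
homomorphism $\varphi\colon K\to G$ such that $\varphi(B)\subset U$ and
$\varphi(A_m)$ is a neighborhood.
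\end{definition}

\begin{lemma}\label{charts}
A group is nuclear if and only if each of its neighborhoods has a chart of
order $m$ for every $m\in\N$.
\end{lemma}

\begin{proof}
\emph{Necessity:} Take $E,X,Y,K,\varphi$ as in the definition of nuclearity,
where $X$ and $Y$ are the unit balls of pre-Hilbert seminorms $p$ and $q$,
and $d_k(X,Y)\le 2^{-m}k^{-m-1}/20$. The identity of $E$ induces a compact
operator between the Hilbert spaces associated with $p$ and $q$, with
singular numbers $s_k\le d_k(X,Y)$. Hence $q(x)^2=\sum_k s_k^2e_k(x)^2$ for
some linear functionals $e_k$ with $|e_k|\le p$. Put $f_k=20ks_ke_k$ on $K$.
Then $K\cap X\subset A_m$. For $x\in B$ we have
$q(x)^2\le\sum_k(2k)^{-2}<1$, so $B\subset K\cap Y$.

\emph{Sufficiency:} Let $(K,\varphi)$ be a chart of order $m$ for $U$. Let
$\R^{(K)}$ be the vector space with basis $\{e_x:x\in K\}$ and let
$E=\R^{(K)}\times\R^\N$. Define a linear map $T\colon E\to\R^\N$ by
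$T(e_x,0)=f(x)$ and $T(0,t)=t$. Let $X$ and $Y$ be the preimages under $T$ of
the boxes $\prod_k[-(k+1)^{-m},(k+1)^{-m}]$ and $[-10,10]^\N$. Subtracting
vectors from $\{0\}\times\R^{k-1}$, we see that $d_k(X,Y)\le(k+1)^{-m}$. The
homomorphism $(e_x,0)\mapsto\varphi(x)$ of $K_1=\Z^{(K)}\times\{0\}$ maps
$K_1\cap X$ onto $\varphi(A_m)$ and $K_1\cap Y$ onto $\varphi(B)$. As $m$ is
arbitrary and $(k+1)^{-i-j}\le2^{-i}k^{-j}$, the group is nuclear.
\end{proof}

The next lemma is an instance of the rounding method of Beck and Fiala
\cite{BF}. Estimates of this kind were used in the theory of nuclear groups
by Banaszczyk, notably for the L\'evy--Steinitz theorem \cite[\S 10]{Ban}.

\begin{lemma}\label{round}
Let $K$ be a coordinate group and let $a_1,\dots,a_N\in A$.
\begin{enumerate}
\item For all $t_1,\dots,t_N\in[0,1]$ there are $t_1',\dots,t_N'\in\{0,1\}$
such that $t_i'=t_i$ whenever $t_i\in\{0,1\}$, and
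$\bigl|\sum_i(t_i'-t_i)f_k(a_i)\bigr|\le1$ for all $k$.
\item If $N\ge2$ and $\|\sum_ia_i\|\le4$, then $\{1,\dots,N\}$ can be
partitioned into two nonempty sets $I$ and $J$ with
$\|\sum_{i\in I}a_i\|\le4$ and $\|\sum_{i\in J}a_i\|\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that exactly $r\ge1$ of the $t_i$ lie in $(0,1)$. By linear
algebra we can move these $r$ variables along a line without changing the
sums $\sum_it_if_k(a_i)$ for $k<r$. Move them until one of them reaches $0$
or $1$, and repeat. The $k$th sum stays constant as long as $r>k$. Afterwards
at most $k$ variables change, each by at most $1$. Since $|f_k(a_i)|\le1/k$,
the total change of the $k$th sum is at most $1$.

(2) Let $\sigma=\sum_ia_i$ and $t=(1,0,\frac12,\dots,\frac12)$. The sequences
$\sum_it_if(a_i)$ and $\sum_i(1-t_i)f(a_i)$ are equal to
$\frac12f(\sigma)\pm\frac12f(a_1-a_2)$, so they are bounded by $3$. Apply (1)
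and take $I=\{i:t_i'=1\}$.
\end{proof}

\begin{lemma}\label{linear}
Let $K$ be a coordinate group and let $\chi\colon K\to\T$ be a homomorphism
with $\chi(B)\subset\T_+$. There is $\theta\in\ell_1$ with
$\|\theta\|_1\le1/4$ such that $\chi(a)=\sum_k\theta_kf_k(a)+\Z$ for all
$a\in A$.
\end{lemma}

\begin{proof}
For $x\in B$ let $\xi(x)\in[-1/4,1/4]$ represent $\chi(x)$. If
$x,y,x+y\in B$, then $\xi(x)+\xi(y)-\xi(x+y)$ is an integer of absolute value
at most $3/4$, so it is zero.

Let $a_1,\dots,a_N\in A$ have sum $\sigma$. If $\|\sigma\|\le4$, then
Lemma~\ref{round}(2) and induction on $N$ give $\sum_i\xi(a_i)=\xi(\sigma)$.
This proves the case $j=1$ of the implication
\[
\|\sigma\|\le2+2^j\quad\Longrightarrow\quad
\Bigl|\sum_i\xi(a_i)\Bigr|\le2^{j-1}/4.
\]
The general case follows by induction on $j$. Indeed, Lemma~\ref{round}(1)
with all $t_i=1/2$ divides the sequence into two parts, possibly empty, whose
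sums have norm at most $2+2^{j-1}$. Taking the least admissible $j$, we get
$|\sum_i\xi(a_i)|\le\max\{1,\|\sigma\|\}/4$. Apply this to the sequence
repeated $n$ times, divide by $n$, and let $n\to\infty$. The result is
$|\sum_i\xi(a_i)|\le\|\sigma\|/4$.

Since $A$ is symmetric and $\xi$ is odd, the rule
$\sum_if(a_i)\mapsto\sum_i\xi(a_i)$ is therefore a well-defined homomorphism
on a subgroup of $c_0$. It extends to a functional of norm at most $1/4$,
which is the required element of $\ell_1$.
\end{proof}

We now show that the topology of a nuclear group is determined by open
subgroups and rapidly decreasing sequences of characters. The selection of
these characters adapts the covering argument with maximal dissociated sets
that is familiar from additive combinatorics.

\begin{proposition}\label{rapid}
Let $U$ be a neighborhood in a nuclear group $G$. There are an open subgroup
$G_0$ of $G$ and a sequence $(\chi_k)_{k\in\N}$ in $G^\wedge$ such that:
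\begin{enumerate}
\item for every $m\in\N$, the set
$\{x\in G:|\chi_k(x)|\le(k+1)^{-m}\text{ for all }k\}$ is a neighborhood;
\item if $x\in G_0$ and $\chi_k(x)\in\T_+$ for all $k$, then $x\in U$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (F6) we may assume that $U=S^\ipol$, where $S=U^\pol$.\smallskip

{\bf Claim.} \textit{For each $m\in\N$ there is a neighborhood $V_m$ with the
following property. For every integer $n\ge2$, the set $n^2S$ can be
partitioned into at most $n^{(2m+3)n^{1/4}}$ classes so that
$|\chi-\chi'|_{V_m}\le n^{-2m}$ whenever $\chi$ and $\chi'$ are in the same
class.}\smallskip

Take a chart $(K,\varphi)$ of order $p=8m+8$ for $U$, and put
$V_m=\varphi(A_p)$. By Lemma~\ref{linear}, for each $\chi\in n^2S$ we can fix
$\theta\in\ell_1$ with $\|\theta\|_1\le n^2/4$ which represents
$\chi\circ\varphi$ on $A$. Divide $[-n^2/4,n^2/4]$ into
$2n^{2m+2}\le n^{2m+3}$ intervals of length $n^{-2m}/4$. Classify $\chi$
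according to the intervals that contain the numbers $\theta_k$ with
$k\le n^{1/4}$. For $\chi$ and $\chi'$ in the same class,
\[
|\chi-\chi'|_{V_m}\le\sum_k|\theta_k-\theta'_k|(k+1)^{-p}
\le\frac{n^{-2m}}4+\frac{n^2}2\,n^{-p/4}\le n^{-2m}.
\]
This proves the Claim.\smallskip

For $j\ge0$ put $n_j=2^{2^j}$, so that $n_{j+1}=n_j^2$. Let $m_0=0$, and let
$m_{j+1}$ be the largest integer $r\ge0$ such that
\begin{equation}\label{count}
\prod_{m=1}^{r}n_j^{(2m+3)n_j^{1/4}}<2^{n_j}.
\end{equation}
Then $m_j\to\infty$. The sets
\[
S_j=\{\chi\in n_jS:|\chi|_{V_m}\le n_j^{-m}\text{ for }1\le m\le m_j\}
\]
are symmetric and contain $0$, and $S\subset S_0$. Call a finite set
$D\subset S_j$ \emph{free} if no sum $\sum_{\eta\in D}\eps_\eta\eta$ with
coefficients $\eps_\eta\in\{-1,0,1\}$, not all zero, belongs to $S_{j+1}$.

A set $D\subset S_j$ with $n_j$ elements is not free. Indeed, the sums of its
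$2^{n_j}$ subsets lie in $n_j^2S$. By the Claim and \eqref{count}, two
distinct subsets have sums whose difference $\chi$ satisfies
$|\chi|_{V_m}\le n_{j+1}^{-m}$ for all $m\le m_{j+1}$. As $\chi$ is a signed
sum of at most $n_j$ elements of $n_jS$, it belongs to $S_{j+1}$.

We can thus choose a maximal free set $D_j\subset S_j$, and $|D_j|<n_j$. By
maximality, each element of $S_j$ is the sum of an element of $S_{j+1}$ and a
combination of elements of $D_j$ with coefficients in $\{-1,0,1\}$. Iterating,
we can write any $\chi\in S$, for every $J$, as
\[
\chi=\sum_{j<J}\sum_{\eta\in D_j}\eps_{j,\eta}\,\eta+\rho_J,
\qquad\eps_{j,\eta}\in\{-1,0,1\},\quad\rho_J\in S_J.
\]
Let $G_0$ be the subgroup generated by $V_1$. Since $|\rho_J|_{V_1}\to0$,
\begin{equation}\label{dom}
|\chi(x)|\le\sum_{j\ge0}\sum_{\eta\in D_j}|\eta(x)|
\qquad(\chi\in S,\ x\in G_0).
\end{equation}

We form the sequence $(\chi_k)$ from consecutive blocks. The $j$th block
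consists of the characters $l\eta$ with $\eta\in D_j$ and $1\le l\le n_j^2$,
completed with zeros to length $n_j^3$. Suppose that $x\in G_0$ and
$\chi_k(x)\in\T_+$ for all $k$. By \eqref{mult}, $|\eta(x)|\le1/(4n_j^2)$ for
$\eta\in D_j$. Then \eqref{dom} gives $|\chi(x)|\le\sum_j1/(4n_j)<1/4$ for all
$\chi\in S$, so $x\in U$. This proves (2).

If $k$ is in the $j$th block, then $k+1\le2n_j^3\le n_j^4$. Given $m$, put
$r=4m+2$. For all $j$ with $m_j\ge r$ and all $k$ in the $j$th block, we have
$|\chi_k|_{V_r}\le n_j^{2-r}\le(k+1)^{-m}$. Only finitely many $\chi_k$
remain, and they are continuous. This proves (1).
\end{proof}

Let $\bS$ be the group $\T^\N$ with the metrizable group topology in which
the sets
\[
O_m=\{z\in\T^\N:|z_k|\le(k+1)^{-m}\text{ for all }k\},\qquad m\in\N,
\]
form a base at zero.

\begin{theorem}\label{komura}
A topological group is nuclear if and only if it is topologically isomorphic
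to a subgroup of a product of discrete groups and copies of $\bS$.
\end{theorem}

\begin{proof}
The quotient map $\R^\N\to\T^\N$, with coordinates $f_k(t)=10(k+1)^rt_k$, is
a chart of every order $m$ for $O_r$, because the image of $A_m$ contains
$O_{r+m+4}$. So $\bS$ is nuclear, and sufficiency follows from (F5).

Let $G$ be nuclear. For each neighborhood $U$, Proposition~\ref{rapid} gives
a continuous homomorphism $x\mapsto(x+G_0,(\chi_k(x))_k)$ of $G$ to
$(G/G_0)\times\bS$ under which the preimage of $\{0\}\times O_2$ lies in $U$.
The diagonal product of these homomorphisms is a topological embedding.
\end{proof}

\section{Approximating almost additive maps by homomorphisms}
\label{Sec:stab}
Let $U$ be a subset of a group. A map $\omega\colon U\to\T$ has \emph{defect
at most} $\eps$ if
\[
|\omega(x)+\omega(y)-\omega(x+y)|\le\eps
\quad\text{whenever }x,y,x+y\in U.
\]
We first treat coordinate groups. A relation $a_1+\dots+a_N=0$ among elements
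of $A$ describes a closed path. We fill this path with small triangles and
add up, as real numbers, the errors of $\omega$ on the triangles. The total
turns out to be independent of the filling and of the order of the $a_i$, and
to be at most $N\eps$ in absolute value. The Hahn--Banach theorem then
supplies the correction to $\omega$.

\begin{proposition}\label{stab}
Let $K$ be a coordinate group and let $0\le\eps<1/4$. If
$\omega\colon B\to\T$ has defect at most $\eps$, then there is a homomorphism
$h\colon K\to\T$ with $|\omega-h|_A\le3\eps$.
\end{proposition}

\begin{proof}
Let $L$ be the subgroup generated by $A$. The function $\|\cdot\|$ is finite
on $L$. We use the ordered chains of the Vietoris--Rips complexes of $L$.
That is, $\cC_n(r)$ is the free Abelian group on the tuples $[x_0,\dots,x_n]$
of elements of $L$, repetitions allowed, with $\|x_i-x_j\|\le r$ for all
$i,j$, and
$\partial[x_0,\dots,x_n]=\sum_i(-1)^i[x_0,\dots,\widehat{x_i},\dots,x_n]$.
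\smallskip

{\bf Claim~1.} \textit{For $n\ge1$, every cycle $z\in\cC_n(r)$ is the
boundary of a chain in $\cC_{n+1}(r+3)$.}\smallskip

Choose $M\in\N$ with $\|x\|\le M$ for all vertices $x$ of $z$. Each vertex is
a sum of elements of $A$. By Lemma~\ref{round}(1), for $0\le j\le M$ there
are points $g_j(x)\in L$ with $g_0(x)=0$, $g_M(x)=x$ and
\[
\sup_k\Bigl|f_k(g_j(x))-\frac jMf_k(x)\Bigr|\le1.
\]
If $x,y$ are vertices of $z$ with $\|x-y\|\le r$, and $|i-j|\le1$, then
$\|g_i(x)-g_j(y)\|\le r+3$. Hence the prism operator
\[
P_j[x_0,\dots,x_n]=\sum_{i=0}^n(-1)^i
[g_j(x_0),\dots,g_j(x_i),g_{j+1}(x_i),\dots,g_{j+1}(x_n)]
\]
takes $z$ into $\cC_{n+1}(r+3)$, and $\partial P_jz=g_{j+1}(z)-g_j(z)$.
Summing over $j$ shows that $z-g_0(z)$ is a boundary. So is $g_0(z)$, being a
cycle of positive degree in the complex of a single point. This proves
Claim~1.\smallskip

Define a homomorphism $w\colon\cC_1(10)\to\T$ by $w[x_0,x_1]=\omega(x_1-x_0)$.
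Define a homomorphism $c\colon\cC_2(10)\to\R$ by letting $c[x_0,x_1,x_2]$ be
the representative in $[-\eps,\eps]$ of
\[
w(\partial[x_0,x_1,x_2])=\omega(x_1-x_0)+\omega(x_2-x_1)-\omega(x_2-x_0).
\]
If $\tau$ is a tuple in $\cC_3(10)$, then $c(\partial\tau)$ represents
$w(\partial\partial\tau)=0$ and has absolute value at most $4\eps<1$. Thus
$c\circ\partial=0$ on $\cC_3(10)$.

For a cycle $z\in\cC_1(4)$, choose $y\in\cC_2(7)$ with $\partial y=z$ and put
$\Phi(z)=c(y)$. By Claim~1 such a chain exists, and any two choices differ by
the boundary of a chain in $\cC_3(10)$. Hence $\Phi$ is a well-defined
homomorphism. It is invariant under translations by elements of $L$, and
$\Phi(z)+\Z=w(z)$.

Call a nonempty sequence $\ba=(a_1,\dots,a_N)$ in $A$ \emph{short} if its sum
$\sigma$ satisfies $\|\sigma\|\le4$. For such a sequence let
$s_i=a_1+\dots+a_i$, $s_0=0$, and
\[
z(\ba)=\sum_{i=1}^N[s_{i-1},s_i]-[0,\sigma],\qquad
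\Lambda(\ba)=\Phi(z(\ba)).
\]
Then $\Lambda(\ba)+\Z=\sum_i\omega(a_i)-\omega(\sigma)$. Suppose that $\ba$ is
the concatenation of short sequences $\ba'$ and $\ba''$, and let $\sigma'$ be
the sum of $\ba'$. Then $z(\ba)$ is the sum of $z(\ba')$, the translate of
$z(\ba'')$ by $\sigma'$, and $\partial[0,\sigma',\sigma]$. Therefore
\begin{equation}\label{concat}
\Lambda(\ba)=\Lambda(\ba')+\Lambda(\ba'')+c[0,\sigma',\sigma].
\end{equation}

{\bf Claim~2.} \textit{The number $\Lambda(\ba)$ does not depend on the order
of the terms of $\ba$, and $|\Lambda(\ba)|\le(N-1)\eps$.}\smallskip

Interchanging two adjacent terms $a$ and $b$ changes $z(\ba)$ by the boundary
of a chain of the form
\[
[s,s+a,s+a+b]-[s,s+b,s+a+b].
\]
On both tuples $c$ takes the value in $[-\eps,\eps]$ that represents
$\omega(a)+\omega(b)-\omega(a+b)$. So $\Lambda(\ba)$ does not change. We prove
the estimate by induction. If $N=1$, then $z(\ba)=0$. If $N\ge2$, then by
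Lemma~\ref{round}(2) we can reorder $\ba$ so that it is the concatenation of
two short sequences, and \eqref{concat} applies. This proves
Claim~2.\smallskip

Let $\Z^{(A)}\subset\ell_1(A)$ be the free Abelian group with basis
$\{e_a:a\in A\}$. Let $R$ be the kernel of the homomorphism $\Z^{(A)}\to L$
given by $e_a\mapsto a$, and let $R_+$ be the set of elements of $R$ with
nonnegative coordinates. For $0\ne\nu\in R_+$, let $\ba$ be a sequence in
which each $a\in A$ occurs $\nu_a$ times, and put
$\lambda(\nu)=\Lambda(\ba)+c[0,0,0]$. Put also $\lambda(0)=0$. By Claim~2 and
\eqref{concat}, $\lambda$ is well defined and additive on $R_+$, and
$|\lambda(\nu)|\le\eps\|\nu\|_1$. Since $c[0,0,0]$ represents $\omega(0)$,
\begin{equation}\label{cong}
\lambda(\nu)+\Z=\sum_{a\in A}\nu_a\,\omega(a).
\end{equation}

For $\nu\in R$ put $\nu'=\sum_a\max\{-\nu_a,0\}(e_a+e_{-a})$. Then $\nu'$ and
$\nu+\nu'$ belong to $R_+$, $\|\nu'\|_1\le2\|\nu\|_1$, and
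$\|\nu+\nu'\|_1=\|\nu\|_1$. Thus $R=R_+-R_+$, and $\lambda$ extends to a
homomorphism on $R$ which satisfies \eqref{cong} and
$|\lambda(\nu)|\le3\eps\|\nu\|_1$. By the Hahn--Banach theorem there are
numbers $\beta_a\in[-3\eps,3\eps]$ such that $\lambda(\nu)=\sum_a\nu_a\beta_a$
for all $\nu\in R$. By \eqref{cong}, the homomorphism $\Z^{(A)}\to\T$ given by
$e_a\mapsto\omega(a)-(\beta_a+\Z)$ vanishes on $R$. It therefore induces a
homomorphism on $L$, and any extension $h$ of the latter to $K$ is as
required.
\end{proof}

A homomorphism defined on a chart need not factor through the chart map.
Proposition~\ref{rapid} provides charts whose kernels are simple enough to
correct this.

\begin{theorem}\label{ulam}
Let $U$ be a neighborhood in a nuclear group $Q$ and let $\delta>0$. There is
a neighborhood $V\subset U$ with the following property. If
$\omega\colon U\to\T$ has defect at most $\eps<1/4$, then
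$|\omega-b|_V\le3\eps+\delta$ for some homomorphism $b\colon Q\to\T$.
\end{theorem}

\begin{proof}
Take $Q_0$ and $(\chi_k)$ for $U$ as in Proposition~\ref{rapid}. Let
\[
K=\{(x,t)\in Q_0\times\R^\N:t_k+\Z=\chi_k(x)\text{ for all }k\},
\]
with $\varphi(x,t)=x$ and $f_k(x,t)=40t_k$. This is a chart of every order for
$U$, and $\ker\varphi=\{0\}\times\Z^\N$. Choose $m\ge2$ with
$\sum_k(k+1)^{-m}\le\delta$, and put $V=\varphi(A_m)$.

Given $\omega$, Proposition~\ref{stab} yields a homomorphism
$h\colon K\to\T$ with $|\omega\circ\varphi-h|_A\le3\eps$. Let
$\theta_k\in[-1/2,1/2]$ represent $h(0,e_k)$, where $e_k$ is the $k$th unit
vector. The elements of $\ell_1\cap\Z^\N$ have finite support, so
\[
\gamma(t+\nu)=\Bigl(\sum_k\theta_kt_k+\Z\Bigr)+h(0,\nu)
\qquad(t\in\ell_1,\ \nu\in\Z^\N)
\]
is a well-defined homomorphism on $\ell_1+\Z^\N$. Extend it to $\R^\N$. The
homomorphism $(x,t)\mapsto h(x,t)-\gamma(t)$ vanishes on $\ker\varphi$, so it
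equals $b\circ\varphi$ for some homomorphism $b\colon Q\to\T$. If
$(x,t)\in A_m$, then $t\in\ell_1$ and $|\gamma(t)|\le\delta$. Hence
$|\omega(x)-b(x)|\le3\eps+\delta$.
\end{proof}

\section{Extension results for nuclear quotients}\label{Sec:ext}
From now on $H$ is a closed subgroup of a topological group $G$, and
$\pi\colon G\to Q=G/H$ is the quotient homomorphism.

\begin{theorem}\label{lift}
Suppose that $Q$ is nuclear. For every equicontinuous set $E\subset H^\wedge$
there is a neighborhood $W_0$ in $G$ such that each $\chi\in E$ extends to an
element of $W_0^\pol$. In particular, every character of $H$ extends to a
character of $G$.
\end{theorem}

\begin{proof}
Put $\eps=1/20$. Choose a symmetric neighborhood $W$ in $G$ such that
$|\chi|_{H\cap3W}\le\eps$ for all $\chi\in E$. Let $V$ be given by
Theorem~\ref{ulam} for $U=\pi(W)$ and $\delta=\eps$, and put
$W_0=W\cap\pi^{-1}(V)$. Fix a map $s\colon U\to W$ with $\pi(s(x))=x$.

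Let $\chi\in E$, and extend it to a homomorphism $\chi'\colon G\to\T$. If
$x,y,x+y\in U$, then $s(x)+s(y)-s(x+y)\in H\cap3W$. So $\chi'\circ s$ has
defect at most $\eps$, and there is a homomorphism $b\colon Q\to\T$ with
$|\chi'\circ s-b|_V\le4\eps$. The homomorphism
$\widetilde\chi=\chi'-b\circ\pi$ extends $\chi$. For $g\in W_0$ and
$x=\pi(g)$ we have $g-s(x)\in H\cap2W$, whence
\[
|\widetilde\chi(g)|\le|\chi(g-s(x))|+|\chi'(s(x))-b(x)|\le5\eps=1/4.
\]
By (F1), $\widetilde\chi$ is continuous and belongs to $W_0^\pol$.
\end{proof}

\begin{corollary}\label{lqc}
Suppose that $Q$ is nuclear.
\begin{enumerate}
\item If $H$ is a power of $\T$, then $H$ is a topological direct summand of
$G$.
\item If $H$ is locally quasi-convex, then so is $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Extensions of the coordinate characters of $H$ define a continuous
homomorphic retraction of $G$ onto $H$.

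(2) Let $W$ be a neighborhood in $G$, and let $N\subset W$ be a quasi-convex
neighborhood in $H$. By Theorem~\ref{lift}, the characters
$\chi\in N^\pol\subset H^\wedge$ have extensions $\widetilde\chi$ that form an
equicontinuous set. Choose a neighborhood $W_1\subset W$ with
$|\widetilde\chi|_{W_1}\le1/8$ for all of them, and a quasi-convex
neighborhood $V\subset\pi(W_1)$ in $Q$. The set
\[
E=\{\widetilde\chi,\,2\widetilde\chi:\chi\in N^\pol\}
\cup\{b\circ\pi:b\in V^\pol\}
\]
is equicontinuous, so $E^\ipol$ is a quasi-convex neighborhood in $G$. If
$g\in E^\ipol$, then $\pi(g)\in V$, so $g=w+u$ with $w\in W_1$ and $u\in H$.
For $\chi\in N^\pol$ we get
$|\chi(u)|\le|\widetilde\chi(g)|+|\widetilde\chi(w)|\le1/4$. Hence $u\in N$,
and $E^\ipol\subset2W$.
\end{proof}

To obtain nuclearity of $G$ we must extend a rapidly decreasing sequence of
characters without losing its rate of decay. We do this over a chart, where
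Proposition~\ref{stab} gives an error proportional to the defect.

\begin{theorem}\label{three}
If $H$ and $G/H$ are nuclear, then $G$ is nuclear.
\end{theorem}

\begin{proof}
Let $U$ be a neighborhood in $G$ and let $m\in\N$. By Lemma~\ref{charts}, it
suffices to find a chart of order $m$ for $2U$. Put $n=2m+9$ and
$\eps_k=(k+1)^{-n}$. Apply Proposition~\ref{rapid} to $H$ and $H\cap U$ to
get an open subgroup $H_0$ of $H$ and characters $\chi_k\in H^\wedge$. Choose
a symmetric neighborhood $W\subset U$ in $G$ such that
\[
H\cap3W\subset\{u\in H_0:|\chi_k(u)|\le\eps_k\text{ for all }k\}.
\]
Let $(K,\varphi)$ be a chart of order $n$ for $\pi(W)$, with coordinates
$f_k$. Fix a map $s\colon B\to W$ with $\pi(s(x))=\varphi(x)$, and put
\[
P=\{(g,x)\in G\times K:\pi(g)=\varphi(x)\}.
\]

Suppose that $\chi\in H^\wedge$ and $|\chi|_{H\cap3W}\le\eps<1/4$. Extend
$\chi$ to a homomorphism $\chi'\colon G\to\T$. Then $\chi'\circ s$ has defect
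at most $\eps$, so Proposition~\ref{stab} gives a homomorphism
$h\colon K\to\T$ with $|\chi'\circ s-h|_A\le3\eps$. The homomorphism
$\widetilde\chi(g,x)=\chi'(g)-h(x)$ on $P$ satisfies
\begin{equation}\label{close}
|\widetilde\chi(g,x)-\chi(g-s(x))|\le3\eps
\qquad\text{for }(g,x)\in P\text{ with }x\in A.
\end{equation}
We carry out this construction for each $\chi_k$, with $\eps=\eps_k$, and for
each $\chi$ in the annihilator $H_0^\perp\subset H^\wedge$, with $\eps=0$. Let
$P_0\subset P$ be the intersection of the kernels of the homomorphisms
$\widetilde\chi$ of the second kind. The characters of the discrete group
$H/H_0$ separate its points. So, for $(g,x)\in P$ with $x\in A$,
\eqref{close} gives
\begin{equation}\label{open}
(g,x)\in P_0\quad\Longleftrightarrow\quad g-s(x)\in H_0.
\end{equation}

Now define
\[
K'=\{(g,x,t)\in P_0\times\R^\N:
t_k+\Z=\widetilde\chi_k(g,x)\text{ for all }k\},
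\]
with $\varphi'(g,x,t)=g$ and with coordinates
\[
f'_{2k-1}(g,x,t)=10kf_k(x),\qquad f'_{2k}(g,x,t)=80t_k.
\]
Let $B'$ and $A'_m$ be the corresponding subsets of $K'$.

Suppose that $(g,x,t)\in B'$. Then $x\in A$ and $|t_k|\le1/8$ for all $k$. By
\eqref{open} and \eqref{close}, the element $u=g-s(x)$ lies in $H_0$ and
satisfies $|\chi_k(u)|\le1/8+3\eps_k\le1/4$ for all $k$. Hence $u\in U$ and
$g\in2U$. Thus $\varphi'(B')\subset2U$.

Finally, let $g$ belong to the neighborhood $W\cap\pi^{-1}(\varphi(A_n))$.
Pick $x\in A_n$ with $\varphi(x)=\pi(g)$. Then $g-s(x)\in H\cap2W$. By
\eqref{open} and \eqref{close}, $(g,x)\in P_0$ and
$|\widetilde\chi_k(g,x)|\le4\eps_k$. So there is $t$ with $(g,x,t)\in K'$ and
$|t_k|\le4\eps_k$ for all $k$. At this point $|f'_{2k-1}|\le10k\eps_k$ and
$|f'_{2k}|\le320\eps_k$. Both bounds are at most
$(k+1)^{-2m}\le(2k+1)^{-m}$, so $(g,x,t)\in A'_m$. Thus $\varphi'(A'_m)$ is a
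neighborhood, and $(K',\varphi')$ is the required chart.
\end{proof}

A group is \emph{strongly reflexive} if all closed subgroups and Hausdorff
quotients of the group and of its dual are reflexive.

\begin{corollary}
If $H$ and $G/H$ are complete metrizable nuclear groups, then $G$ is strongly
reflexive.
\end{corollary}

\begin{proof}
Completeness and metrizability are three space properties (see \cite{BT}).
By Theorem~\ref{three}, $G$ is a complete metrizable nuclear group. Such
groups are strongly reflexive, see \cite[\S 17]{Ban} and \cite[\S 20]{Aub}.
\end{proof}

\begin{remark}
Extensions of products of locally precompact groups by $\R$ also split
\cite{BCDT}, but this does not carry over to nuclear groups. Consider the
continuous homomorphism $j\colon\R\to\bS$ given by $j(t)=(2^{-k}t+\Z)_k$. If
$|t|>1/2$, some coordinate of $j(t)$ lies outside $\T_+$. It follows that $j$
is an embedding, and its image is closed because it is locally compact. Each
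$j(t)$ is the limit of its truncations, which lie in compact subgroups of
$\bS$. So every continuous homomorphism $\bS\to\R$ vanishes on $j(\R)$. Thus
$j(\R)$ is not a topological direct summand, although $\bS/j(\R)$ is nuclear.
\end{remark}

\section{Extending reflexive nuclear groups by reflexive groups}
We say that $\pi$ is \emph{compact-covering} if every compact subset of $Q$
is contained in the image of a compact subset of $G$. Let
$r\colon G^\wedge\to H^\wedge$ be the restriction homomorphism. Two lemmas
precede the main theorem of this section. The first is a standard lifting
argument.

\begin{lemma}\label{cech}
If $H$ is \v Cech-complete, then $\pi$ is compact-covering.
\end{lemma}

\begin{proof}
The group $H$ has a compact subgroup $N$ such that $H/N$ is complete and
metrizable \cite[\S 4.3]{AT}. Preimages of compact sets under $G\to G/N$ are
compact, so we may assume that $H$ is complete and metrizable. Take a
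continuous invariant pseudometric on $G$ that induces the topology of $H$. It
yields a continuous homomorphism $j$ of $G$ to a complete metrizable group
$Y$ which embeds $H$ as a closed subgroup. Let
$\bar\jmath\colon Q\to Y/j(H)$ be the induced homomorphism.

The map $g\mapsto(\pi(g),j(g))$ is a continuous isomorphism of $G$ onto the
closed subgroup $P=\{(x,y):\bar\jmath(x)=y+j(H)\}$ of $Q\times Y$. It is also
open. Indeed, given a neighborhood $W$ in $G$, choose a symmetric
neighborhood $O$ in $Y$ with $H\cap j^{-1}(2O)\subset W$. If
$\pi(g)\in\pi(W\cap j^{-1}(O))$ and $j(g)\in O$, then $g\in2W$.

Let $M\subset Q$ be compact. Open continuous surjections from complete metric
spaces onto Hausdorff spaces are compact-covering
\cite[Ch.~IX, \S 2.10]{Bou}. So $\bar\jmath(M)$ is the image of a compact set
$C\subset Y$, and the compact set $P\cap(M\times C)$ projects onto $M$.
\end{proof}

\begin{lemma}\label{ropen}
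Suppose that $Q$ is nuclear, that $\pi$ is compact-covering, and that every
compact subset of $Q$ is covered by finitely many cosets of some locally
compact subgroup. Then $r$ is open.
\end{lemma}

\begin{proof}
Let $C\subset G$ be compact. We must show that $r(C^\pol)$ is a neighborhood
in $H^\wedge$. Let $Q_1$ be a locally compact, hence closed, subgroup of $Q$
such that finitely many of its cosets cover $\pi(C)$. Put
$G_1=\pi^{-1}(Q_1)$ and $\eps=1/44$. Choose a compact symmetric set
$C_1\subset G_1$ containing $0$ such that $U=\pi(C_1)$ is a neighborhood in
$Q_1$. Let $V\subset U$ be given by Theorem~\ref{ulam} for the group $Q_1$ and
$\delta=\eps$. By compactness, there is a finite set $F\subset G$ with
$\pi(C)\subset\pi(F)+V$. Put
\begin{gather*}
C_2=C_1\cup((C-F)\cap G_1),\qquad C_V=C_2\cap\pi^{-1}(V),\\
D=H\cap\bigl(3C_1\cup(C_2-C_1)\bigr).
\end{gather*}
Then $C\subset F+C_V$, $\pi(C_V)=V$, and $D$ is compact.\smallskip

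{\bf Claim.} \textit{Every $\chi\in H^\wedge$ with $|\chi|_D\le\eps$ has an
extension $\widetilde\chi\in G^\wedge$ with
$|\widetilde\chi|_{C_V}\le5\eps$.}\smallskip

By Theorem~\ref{lift}, $\chi$ extends to a character $\chi'$ of $G$. Fix
$s\colon U\to C_1$ with $\pi(s(x))=x$. The map $\chi'\circ s$ has defect at
most $\eps$, so $|\chi'\circ s-b|_V\le4\eps$ for some homomorphism
$b\colon Q_1\to\T$. The compact set $Z=\{g\in C_1:|\chi'(g)|\ge2\eps\}$ does
not meet $H$. Hence $V\setminus\pi(Z)$ is a neighborhood in $Q_1$. On it
$|b|\le6\eps<1/4$, so $b$ is continuous. Thus $\chi'-b\circ\pi$ is a
character of $G_1$ that extends $\chi$. It is bounded by $5\eps$ on $C_V$,
because $g-s(\pi(g))\in D$ for $g\in C_V$. Since $G/G_1\cong Q/Q_1$ is
nuclear, Theorem~\ref{lift} extends it to $G$. This proves the
Claim.\smallskip

Suppose that a net $(\chi_i)$ in $H^\wedge\setminus r(C^\pol)$ converges to
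$0$. We may assume that $|\chi_i|_D\le\eps$ for all $i$. Take extensions
$\widetilde\chi_i$ as in the Claim. Passing to a subnet, we may assume that
they converge pointwise to a homomorphism. The limit vanishes on $H$, so it
has the form $b\circ\pi$, where $b\in\ho(Q,\T)$ and $|b|_V\le5\eps$.

The restriction of $b$ to $Q_1$ is therefore continuous, and it extends to
some $b_1\in Q^\wedge$ by Theorem~\ref{lift}. The homomorphism $b-b_1$ factors
through $Q/Q_1$. The characters of this nuclear group separate points, so
they are pointwise dense in $\ho(Q/Q_1,\T)$. Consequently there is
$b_2\in Q^\wedge$ such that $b_2=b$ on $Q_1$ and $|b_2-b|_{\pi(F)}<\eps$. For
large $i$, the character $\widetilde\chi_i-b_2\circ\pi$ is bounded by $\eps$
on $F$ and by $10\eps$ on $C_V$. It belongs to $C^\pol$ and extends $\chi_i$,
a contradiction.
\end{proof}

\begin{theorem}\label{refl}
Suppose that $H$ is reflexive, $Q$ is reflexive and nuclear, and $\pi$ is
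compact-covering. Then $\alpha_G$ is a topological embedding. The group $G$
is reflexive if, in addition, one of the following conditions holds:
\begin{enumerate}
\item[(a)] $H^\wedge$ is a $k$-space;
\item[(b)] every compact subset of $Q$ is covered by finitely many cosets of
some locally compact subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{lqc} and (F3), $\alpha_G$ is injective and open onto its
image. Since $\pi$ is compact-covering, $b\mapsto b\circ\pi$ is a topological
isomorphism of $Q^\wedge$ onto $H^\perp$. By (F2) and Theorem~\ref{lift},
every compact subset of $H^\wedge$ is contained in $r(W^\pol)$ for some
neighborhood $W$ in $G$.

Let $M\subset G^\wedge$ be compact, and choose $W$ with
$r(M)\subset r(W^\pol)$. The set $M'=(M-W^\pol)\cap H^\perp$ is compact. It is
equicontinuous, because $H^\perp\cong Q^\wedge$ and $\alpha_Q$ is continuous.
Hence $M\subset W^\pol+M'$ is equicontinuous. By (F2), $\alpha_G$ is
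continuous.

It remains to show that $\alpha_G$ is onto under (a) or (b). Let
$\psi\in G^{\wedge\wedge}$. As $Q$ is reflexive, there is $g\in G$ such that
$\psi-\alpha_G(g)$ vanishes on $H^\perp=\ker r$. As $r$ is onto,
$\psi-\alpha_G(g)=\psi_0\circ r$ for a homomorphism
$\psi_0\colon H^\wedge\to\T$.

We claim that $\psi_0$ is continuous. Under (b) this follows from
Lemma~\ref{ropen}. For (a), note that $r\colon W^\pol\to r(W^\pol)$ is a
quotient map for every neighborhood $W$, since $W^\pol$ is compact. So
$\psi_0$ is continuous on each set $r(W^\pol)$, hence on each compact subset
of the $k$-space $H^\wedge$. In both cases the reflexivity of $H$ gives
$u\in H$ with $\psi_0=\alpha_H(u)$, and then $\psi=\alpha_G(g+u)$.
\end{proof}

\begin{corollary}\label{cases}
Let $G$ be an extension of a reflexive nuclear group $Q$ by a reflexive group
$H$. Then $G$ is reflexive in each of the following cases:
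\begin{enumerate}
\item $H$ is metrizable, locally compact or, more generally, \v Cech-complete;
\item all compact subsets of $Q$ are finite;
\item $\pi$ is compact-covering, and either $Q$ is locally compact or
$Q^\wedge$ is protodiscrete.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Reflexive metrizable groups are complete \cite{Aub,Cha}, hence
\v Cech-complete. The dual of a \v Cech-complete group is a $k$-space
\cite[\S 5]{Aub}. Apply Lemma~\ref{cech} and Theorem~\ref{refl}(a).

(2) The map $\pi$ is compact-covering, and (b) holds with the trivial
subgroup.

(3) Condition (b) is clear when $Q$ is locally compact. If $Q^\wedge$ is
protodiscrete, we argue as in \cite[Proposition~2.7]{GTBH}. For a compact set
$M\subset Q$, the neighborhood $M^\pol$ contains an open subgroup $N$ of
$Q^\wedge$. Then $M$ lies in the compact subgroup $\alpha_Q^{-1}(N^\perp)$.
\end{proof}

Case (3) applies, in particular, to quotients that are reflexive precompact
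groups of bounded order \cite[Lemma~2.9]{GTBH} or duals of reflexive
$P$-groups. Since $P$-groups are nuclear and have only finite compact
subsets, case (2) gives the following.

\begin{corollary}
An extension of a reflexive $P$-group by an arbitrary reflexive group is
reflexive.
\end{corollary}

\begin{remark}
Nuclearity of $Q$ cannot be omitted from Theorem~\ref{refl}. In Ribe's
example, Theorem~\ref{known}(5), the groups $\R$ and $\ell_1$ are reflexive
\cite{Smi}, $\pi$ is compact-covering and (a) holds, but $\alpha_G$ is not
injective. Nor can the compact-covering hypothesis be omitted: the example in
Theorem~\ref{known}(3) satisfies (b) and all the other assumptions. We do not
know whether $G$ must be reflexive in Theorem~\ref{refl} when neither (a) nor
(b) is assumed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} A.\,V.~Arhangel'skii and M.\,G.~Tkachenko,
\textit{Topological Groups and Related Structures},
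Atlantis Press and World Scientific, Paris--Amsterdam, 2008.

\bibitem{Aub} L.~Au{\ss}enhofer,
Contributions to the duality theory of Abelian topological groups and to the
theory of nuclear groups,
\textit{Dissertationes Math.} \textbf{384} (1999).

\bibitem{Ban} W.~Banaszczyk,
\textit{Additive Subgroups of Topological Vector Spaces},
Lecture Notes in Math. 1466, Springer-Verlag, Berlin, 1991.

\bibitem{BCM} W.~Banaszczyk, M.\,J.~Chasco, and E.~Mart\'{\i}n-Peinador,
Open subgroups and Pontryagin duality,
\textit{Math. Z.} \textbf{215} (1994), 195--204.

\bibitem{BF} J.~Beck and T.~Fiala,
``Integer-making'' theorems,
\textit{Discrete Appl. Math.} \textbf{3} (1981), 1--8.

\bibitem{BCD} H.\,J.~Bello, M.\,J.~Chasco, and X.~Dom\'{\i}nguez,
Extending topological Abelian groups by the unit circle,
\textit{Abstr. Appl. Anal.} (2013), Article ID 590159.

\bibitem{BCDT} H.\,J.~Bello, M.\,J.~Chasco, X.~Dom\'{\i}nguez, and
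M.~Tkachenko,
Splittings and cross-sections in topological groups,
\textit{J. Math. Anal. Appl.} \textbf{435} (2016), 1607--1622.

\bibitem{Bou} N.~Bourbaki,
\textit{General Topology, Chapters 5--10},
Springer-Verlag, Berlin, 1989.

\bibitem{BT} M.~Bruguera and M.~Tkachenko,
The three space problem in topological groups,
\textit{Topology Appl.} \textbf{153} (2006), 2278--2302.

\bibitem{Cab} F.~Cabello S\'anchez,
Quasi-homomorphisms,
\textit{Fund. Math.} \textbf{178} (2003), 255--270.

\bibitem{Cas} J.\,M.\,F.~Castillo,
On the ``three-space'' problem for locally quasi-convex topological groups,
\textit{Arch. Math.} \textbf{74} (2000), 253--262.

\bibitem{Cha} M.\,J.~Chasco,
Pontryagin duality for metrizable groups,
\textit{Arch. Math.} \textbf{70} (1998), 22--28.

\bibitem{Gal} J.~Galindo,
Structure and analysis on nuclear groups,
\textit{Houston J. Math.} \textbf{26} (2000), 315--334.

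\bibitem{GTBH} J.~Galindo, M.~Tkachenko, M.~Bruguera, and C.~Hern\'andez,
Reflexivity in precompact groups and extensions,
arXiv:1204.0918 (2012).

\bibitem{KK} T.~K\=omura and Y.~K\=omura,
\"Uber die Einbettung der nuklearen R\"aume in $(s)^A$,
\textit{Math. Ann.} \textbf{162} (1966), 284--288.

\bibitem{Ribe} M.~Ribe,
Examples for the nonlocally convex three space problem,
\textit{Proc. Amer. Math. Soc.} \textbf{73} (1979), 351--355.

\bibitem{RD} W.~Roelcke and S.~Dierolf,
On the three-space-problem for topological vector spaces,
\textit{Collect. Math.} \textbf{32} (1981), 13--35.

\bibitem{Smi} M.\,F.~Smith,
The Pontrjagin duality theorem in linear spaces,
\textit{Ann. of Math.} \textbf{56} (1952), 248--253.

\end{thebibliography}

\end{document}
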